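\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\demo}{{\sc Proof. }}
\def\qed{\hspace*{\fill} $\square$}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\vv}{{\bf v}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\jon}{{\rm J}}

\begin{document}

\begin{center}
{\Large\sc Linear syzygies and de Jonqui\`eres groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\footnotetext{2020 {\it Mathematics Subject Classification}: 13D02, 14E05, 14E07.}

\begin{abstract}
Pan and Simis characterized a de Jonqui\`eres subgroup of the Cremona group of $\pp^3$ by the minimal free resolution of the base ideal. We prove that, whenever $n<2^p$, a Cremona map of $\pp^n$ preserves each general fibre of a linear projection to $\pp^p$, up to linear equivalence, if and only if its base ideal has a $p$th linear syzygy. Their theorem is contained in the case $(n,p)=(3,2)$. For every $p\geq 2$ we show that the criterion fails in some dimension below $2^{3p(p+1)}$. We also bound the linear Betti numbers sharply in each degree. With a single exception, any one of these numbers then characterizes the subgroup of Pan and Simis in every dimension $n\geq 3$. The characteristic is arbitrary.
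\end{abstract}

\section*{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Set $S=k[x_0,\ldots,x_n]$, with $n\geq 3$. A dominant rational map $\F:\pp^n\dasharrow\pp^n$ of degree $d\geq 2$ is given by $n+1$ algebraically independent $d$-forms with no common factor. They generate its base ideal $J\subset S$. The Betti numbers of $J$ are invariant under {\em linear equivalence}, that is, under changes of coordinates in source and target. One would like to know which geometric properties of $\F$ they determine.

The property of interest here is that of preserving a linear fibration, as a plane de Jonqui\`eres map does. Following the work of Pan \cite{Pan}, Pan and Simis \cite{PS} studied the group $\jon_o(r;\pp^n)$ of Cremona maps that take a general $r$-plane through a point $o$ to another such plane. They proved in characteristic zero \cite[Theorems 3.6 and 3.7]{PS} that a Cremona map of $\pp^3$ is linearly equivalent to an element of $\jon_o(2;\pp^3)$ if and only if $J$ has the minimal resolution
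$$0\to S(-d-2)\to S(-d-1)^3\oplus S(-2d+1)\to S(-d)^4\to J\to 0$$
and, when $d=2$, is not unmixed. For arbitrary $n$, the resolution attached to an element of $\jon_o(n-1;\pp^n)$ is given in \cite[Section 3.1]{PS} and by Ramos and Simis \cite[Proposition 2.1]{RS}, and the Rees algebra is studied in \cite{RS, We}. A converse in the plane is \cite[Proposition 2.4]{RS1}. We know of no earlier converse for $n\geq 4$, nor for fibrations of higher relative dimension.

We shall use only the linear Betti numbers
$$b_p=b_p(\F)=\dim_k{\rm Tor}^S_p(J,k)_{d+p}.$$
For $1\leq p\leq n-1$, let $\pi_p:\pp^n\dasharrow\pp^p$ be a linear projection and let $G_p$ be the group of Cremona maps with $\pi_p\circ\F=\pi_p$. Up to linear equivalence, $G_{n-1}$ and $\jon_o(n-1;\pp^n)$ have the same elements. Our main result, Theorem~\ref{length}, gives the following.

\medskip

$\bullet$ {\em If $n<2^p$, a Cremona map is linearly equivalent to an element of $G_p$ if and only if $b_p\neq 0$.}

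\medskip

Thus all but the first $\lfloor\log_2n\rfloor$ of the groups $G_1,\ldots,G_{n-1}$ are recognized by the nonvanishing of one Betti number. For $n=3$, both the unmixedness condition and the rest of the resolution can be dropped from the theorem of Pan and Simis.

The result has the flavor of Green's $K_{p,1}$ theorem \cite{Gr} and of the linear syzygy problems of Eisenbud and Koh \cite{EK}; see also \cite{Koh} for linear syzygies of the highest possible orders. The exponential range, however, is special to algebraically independent forms. Indeed, the ideal $(x_0,x_1)(x_2,\ldots,x_{p+1})$ has only $2p$ generators and a $p$th linear syzygy, while for $p\geq 2$ no $p+1$ independent quadrics in it share a factor.

It is natural to ask whether the restriction on $n$ can be removed, at least for large $p$. The answer is no (Theorem~\ref{trees}).

\medskip

$\bullet$ {\em For every $p\geq 2$ the criterion fails in some dimension $n<2^{3p(p+1)}$.}

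\medskip

The first dimension in which it fails therefore lies between $2^p$ and $2^{3p(p+1)}$. It equals $4$ for $p=2$; we do not determine it for $p\geq 3$.

Here is a description of the sections. The first introduces the blocks of a map and recalls a lemma of Flanders \cite{Fl}. The second proves the two statements above. Its main step replaces an alternating form by one of lower degree and at most half the rank. This uses operators that can be moved between the arguments of the form, the alternating analogue of Harrison's center \cite{Ha}.

The third section bounds each $b_p$ in terms of $n$, $d$ and the size of the largest block. The method, evaluation at successive general vectors, comes from the theory of spaces of matrices of bounded rank, as developed by Atkinson \cite{At} and de Seguins Pazzis \cite{dSP}. The extreme value $\binom n2+1$ of $b_1$ already occurs as a threshold in \cite{At}.

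The fourth section deduces that the elements of $\jon_o(n-1;\pp^n)$ maximize every $b_p$. Moreover, maximality of any one of $b_1,\ldots,b_{n-1}$ characterizes them, except when $(n,d,p)=(3,3,1)$.

\section{Blocks and linear syzygies}

Throughout, $\F=(f_0:\cdots:f_n)$ is a dominant map of degree $d\geq 2$ with $\gcd(f_0,\ldots,f_n)=1$. We write $E=k^{n+1}$, $V=E^*=S_1$ and $W=\langle f_0,\ldots,f_n\rangle\subset S_d$. Let $\ev_x\in W^*$ denote evaluation at $x\in E$. The morphism $x\mapsto\ev_x$ from $E$ to $W^*$ is dominant.

\begin{Definition}\rm
For $0\neq q\in S_{d-1}$ set $U_q=\{l\in V: ql\in W\}$. If $\dim U_q\geq 2$, we call $qU_q$ a {\em block} of $\F$, of {\em size} $\dim U_q$. Let $m=m(\F)$ be the largest size of a block, with $m=1$ if there is none.
\end{Definition}

Since the $f_i$ have no common factor, $m\leq n$. If $\pi_p=(x_0:\cdots:x_p)$, the equality $\pi_p\circ\F=\pi_p$ says that $f_i=qx_i$ for some $q$ and all $i\leq p$. Hence, for a Cremona map,
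\begin{equation}\label{geom}
m\geq p+1\iff \F\text{ is linearly equivalent to an element of }G_p.
\end{equation}
Also, $\jon_o(n-1;\pp^n)$ is the product of $G_{n-1}$ and the group of linear maps fixing $o=(0:\cdots:0:1)$. This is \cite[Proposition 1.3]{PS}, whose argument is independent of the characteristic.

\begin{Lemma}\label{finite}
The map $\F$ has finitely many blocks.
\end{Lemma}
\demo Choose a dense open set on which $\F$ is a morphism with finite fibres. If $qU_q$ is a block, each component of $\{q=0\}$ is mapped into a linear space of codimension at least $2$. It is thus contracted, and misses the open set. So there are finitely many possible irreducible factors of $q$, and $\deg q=d-1$ is fixed. \qed

\medskip

Call linearly independent vectors $\xi_1,\ldots,\xi_j\in E$ {\em admissible} if, for every block $qU_q$, no $\xi_i$ is a zero of $q$ and the $\xi_i$ impose $\min\{j,\dim U_q\}$ conditions on $U_q$. By Lemma~\ref{finite}, an admissible sequence of length $j\leq n$ remains admissible when a general vector is appended.

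\begin{Lemma}\label{lift}
Let $\xi_1,\ldots,\xi_j$ be admissible. Let $U\subset V$ be a subspace of dimension at least $2$, and $\rho\neq 0$ a rational function with $\rho U\subset W$. If all elements of $U$, or all elements of $\rho U$, vanish at $\xi_1,\ldots,\xi_j$, then $m\geq\dim U+j$.
\end{Lemma}
\demo The denominator of $\rho$ divides two independent linear forms. So $\rho$ is a form $q$ of degree $d-1$, and $U\subset U_q$. As $q(\xi_i)\neq 0$, in either case $U$ vanishes at the $\xi_i$. Admissibility gives $\dim U\leq\dim U_q-j$. \qed

\medskip

As $J_{d-1}=0$, the Koszul complex identifies ${\rm Tor}_p^S(J,k)_{d+p}$ with
$$K_p=\ker\bigl(\textstyle\bigwedge^pV\otimes W\to\bigwedge^{p-1}V\otimes S_{d+1}\bigr).$$
We regard its elements as the alternating $p$-linear maps $T:E^p\to W$ such that
\begin{equation}\label{cycle}
\ev_x\bigl(T(x,a_2,\ldots,a_p)\bigr)=0\qquad\text{for all }x,a_2,\ldots,a_p\in E.
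\end{equation}
Write $\iota_a$ for insertion of $a$ as the first argument. It maps $K_p$ to $K_{p-1}$ for $p\geq 2$. Independent forms $l_0,\ldots,l_p\in U_q$ give the nonzero element
\begin{equation}\label{koszul}
\sum_i(-1)^i\,l_0\wedge\cdots\wedge\widehat{l_i}\wedge\cdots\wedge l_p\otimes ql_i\in K_p.
\end{equation}

The next lemma is due to Flanders \cite{Fl}. We recall the proof from \cite{dSP}.

\begin{Lemma}\label{flanders}
Let $M(x)$ be a matrix depending linearly on $x$, whose rank is largest at $x=\xi$. Choose bases so that
$$M(\xi)=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad M(x)=\begin{pmatrix}\alpha(x)&\beta(x)\\ \gamma(x)&\delta(x)\end{pmatrix}.$$
Then $\delta(x)=0$ and $\gamma(x)\beta(x)=0$ for all $x$. In particular, $M(x)$ maps $\ker M(\xi)$ into ${\rm im}\,M(\xi)$.
\end{Lemma}
\demo The Schur complement $t\delta-t^2\gamma(I+t\alpha)^{-1}\beta$ of $M(\xi+tx)$ is zero. Take the coefficients of $t$ and $t^2$. \qed

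\section{The length of the linear strand}

\subsection{Long linear syzygies force blocks}

For an alternating form $\phi$ on $E$, put $\ker\phi=\{a:\iota_a\phi=0\}$ and $\rk\phi=\dim E/\ker\phi$. A nonzero form of degree $s$ has rank at least $s$. We first convert a linear syzygy into a scalar valued form.

\begin{Lemma}\label{form}
Suppose that $K_p\neq 0$, with $p\geq 2$, and let $\xi\in E$ be general. Then there are a nonzero alternating $p$-form $\omega$ on $E$ and a polynomial map $\eta:E\to E$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\xi\in\ker\omega$, and $\iota_x\iota_{\eta(x)}\omega=0$ for all $x\in E$;
\item[{\rm (ii)}] $l\mapsto l\circ\eta$ maps $(\ker\omega)^\perp\subset V$ injectively into $W$.
\end{enumerate}
\end{Lemma}
\demo Take $0\neq T\in K_p$ and set $\omega_y=y\circ T$ for $y\in W^*$. By (\ref{cycle}), the bilinear map $(x,y)\mapsto\iota_x\omega_y$ vanishes at each pair $(x,\ev_x)$. Since $\F$ is dominant, $y_0=\ev_\xi$ is a general point of $W^*$. Hence $\omega=\omega_{y_0}$ is nonzero, and each of the linear maps
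$$y\mapsto\iota_\xi\omega_y,\qquad x\mapsto\iota_x\omega_{y_0}$$
has the largest rank in its family. The first kills $y_0$ and the second kills $\xi$. Applying Lemma~\ref{flanders} to both families, we find that the two maps have the same image.

So there is a linear map $L:W^*\to E$ with $\iota_{L(y)}\omega=\iota_\xi\omega_y$, and it induces a surjection onto $E/\ker\omega$. Put $\eta(x)=L(\ev_x)$. Transposing the surjection gives (ii). Finally,
$$\iota_x\iota_{\eta(x)}\omega=\iota_x\iota_\xi\,\omega_{\ev_x}=-\iota_\xi\iota_x\,\omega_{\ev_x}=0,$$
which gives (i). \qed

\begin{Theorem}\label{length}
Let $\F:\pp^n\dasharrow\pp^n$ be a dominant map of degree $d\geq 2$, and let $n<2^p$. Then $b_p(\F)\neq 0$ if and only if $m(\F)\geq p+1$.

In particular, for $\log_2n<p\leq n-1$, a Cremona map of degree $d\geq 2$ is linearly equivalent to an element of $G_p$ if and only if $b_p\neq 0$.
\end{Theorem}
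\demo The second assertion follows from the first by (\ref{geom}), and one implication of the first is (\ref{koszul}). For the other, suppose that $p\geq 2$, $K_p\neq 0$ and $m\leq p$. We show that $n\geq 2^p$.

Fix a general $\xi_1$, and take $\omega$ and $\eta$ from Lemma~\ref{form}. For $2\leq s\leq p$, call a nonzero alternating $s$-form $\phi$ {\em adapted} if
\begin{itemize}
\item $\iota_x\iota_{\eta(x)}\phi=0$ for all $x$, and
\item $\ker\phi$ contains $\ker\omega$ and an admissible sequence of length $p+1-s$.
\end{itemize}
The form $\omega$ is adapted.

\medskip

{\sc Claim 1.} If $\phi$ is adapted and $x$ is general, then $x$ and $\eta(x)$ are linearly independent modulo $\ker\phi$.

\smallskip

Otherwise $\eta(x)\equiv\rho(x)x$ modulo $\ker\phi$, for a rational function $\rho$. Then $l\circ\eta=\rho l$ for all $l$ in $U=(\ker\phi)^\perp$. By Lemma~\ref{form}(ii), $\rho\neq 0$ and $\rho U\subset W$. Lemma~\ref{lift} now gives $m\geq\rk\phi+p+1-s\geq p+1$, a contradiction.

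\medskip

{\sc Claim 2.} An adapted $s$-form has rank at least $2^s$.

\smallskip

We induct on $s$. If an adapted $2$-form $\phi$ had rank $2$, the equation $\phi(x,\eta(x))=0$ would contradict Claim 1. The rank of an alternating $2$-form is even, so the case $s=2$ follows.

Let $\phi$ be adapted of degree $s\geq 3$. Choose a general $\xi\in E$ and set
$$\psi=\iota_\xi\phi,\qquad\psi'=\iota_{\eta(\xi)}\phi,\qquad N=E/\ker\psi.$$
The kernel of $\psi$ contains $\ker\phi$, $\xi$ and $\eta(\xi)$. Thus $\psi$ is an adapted $(s-1)$-form, and by Claim 1
\begin{equation}\label{drop2}
\dim N\leq\rk\phi-2.
\end{equation}
Let $B:E\to E$ be the differential of $\eta$ at $\xi$. The coefficient of $t$ in $\phi(\xi+ta,\eta(\xi+ta),\ldots)=0$ gives
\begin{equation}\label{move}
\psi(Ba,a_2,\ldots,a_{s-1})=\psi'(a,a_2,\ldots,a_{s-1}).
\end{equation}
Both $\psi$ and $\psi'$ are alternating, so applying $B$ to any one argument of $\psi$ yields $\psi'$. Consequently $B$, and hence any polynomial in $B$, can be moved from any argument of $\psi$ to any other. In particular $B$ preserves $\ker\psi$ and induces an endomorphism $\bar B$ of $N$. This endomorphism is not a scalar $c$, for then (\ref{move}) would give $\eta(\xi)-c\xi\in\ker\phi$, against Claim 1.

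Suppose that $s=3$, and let $c$ be an eigenvalue of $\bar B$. The $2$-form $\psi'-c\psi$ is a nonzero contraction of $\phi$, and its kernel strictly contains $\ker\psi$. It is therefore adapted, and has rank at least $4$. As $\dim N$ is even and larger than this rank, $\dim N\geq 6$. Now (\ref{drop2}) gives $\rk\phi\geq 8$.

Suppose that $s\geq 4$. There is a polynomial $h$ with
$$0<\rk h(\bar B)\leq\tfrac12\dim N.$$
Indeed, if $\bar B$ has several eigenvalues, take the projection onto a smallest generalized eigenspace. If it has the single eigenvalue $c$, take the last nonzero power of $\bar B-c$, whose square is zero. Put
$$\phi'(a_1,\ldots,a_{s-1})=\psi(h(B)a_1,a_2,\ldots,a_{s-1}).$$
There are at least three arguments, so $h(B)$ can be moved away from any two given ones. Hence $\phi'$ is alternating and $\iota_x\iota_{\eta(x)}\phi'=0$. Its kernel contains $\ker\psi$, and its rank is that of $h(\bar B)$. So $\phi'$ is adapted, and induction gives
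$$2^{s-1}\leq\rk\phi'\leq\tfrac12\dim N<\tfrac12\rk\phi.$$
This proves Claim 2.

\smallskip

Since $\xi_1\in\ker\omega$, we conclude that $n\geq\rk\omega\geq 2^p$. \qed

\subsection{A restriction on the dimension is necessary}

\begin{Theorem}\label{trees}
For every $p\geq 2$ there are an integer $n<2^{3p(p+1)}$ and a Cremona map $\F$ of $\pp^n$ with $b_p(\F)\neq 0$ and $m(\F)=p$.
\end{Theorem}
\demo The map will be a triangular automorphism of an affine space. Its coordinates are indexed by rooted trees, in the manner of the elementary differentials of Cayley and Butcher.

A {\em tree} will mean a rooted tree whose vertex set is a nonempty subset of $\{0,\ldots,p\}$. We write its edges $a\to b$, from parent to child. A {\em branch} of a tree $\tau$ is the tree $\sigma$ formed by a child of the root and all its descendants. Deleting it leaves a tree $\tau\setminus\sigma$ with the same root as $\tau$. A {\em forest} is a set of trees whose vertex sets partition $\{0,\ldots,p\}$.

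Let $E_0=k^p$, with coordinates $x_0,\ldots,x_{p-1}$. Let $\A\subset E_0$ be the affine hyperplane $x_0=1$, and put $u=x_1|_\A$.

\medskip

{\sc Step 1. An alternating form attached to $p+1$ points.}
Take $\vv=(v_0,\ldots,v_p)\in\A^{p+1}$ such that all the determinants $c_b=\det(v_l)_{l\neq b}$ are nonzero. For $a\neq b$, let $\alpha_{ab}\in E_0^*$ be the form dual to $v_a$ in the basis $(v_l)_{l\neq b}$.

Set $\widetilde E=E_0\oplus\bigoplus_\tau ke_\tau$, with one summand for each tree. We compute in the exterior algebra generated by $\widetilde E^*$ and further symbols $\theta_0,\ldots,\theta_p$ of degree one. Contractions by vectors of $\widetilde E$ are odd derivations that kill the $\theta_i$. For a tree $\tau$ with root $i$ define
$$\Omega_\tau=\theta_i\prod_{a\to b\text{ in }\tau}\theta_b\alpha_{ab},\qquad\text{and put}\qquad \Gamma=\prod_\tau(1+e_\tau^*\Omega_\tau).$$
The factors under both product signs are even, so their order is irrelevant. The element $\Omega_\tau$ is odd, and divisible by $\theta_a$ for each vertex $a$ of $\tau$.

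Write the part of $\Gamma$ of top degree in the $\theta_i$ as $\omega_\vv\,\theta_0\cdots\theta_p$. Then $\omega_\vv$ is the sum, over all forests $\{\tau_1,\ldots,\tau_r\}$, of terms
\begin{equation}\label{forest}
\pm\,e_{\tau_1}^*\cdots e_{\tau_r}^*\prod_{a\to b}\alpha_{ab}.
\end{equation}
Such a forest has $p+1-r$ edges, so $\omega_\vv$ is a $(p+1)$-form on $\widetilde E$. It is nonzero, because of the forest without edges. We claim that, for every tree $\tau$ with root $i$,
\begin{equation}\label{relation}
\Bigl(\iota_{v_i}\iota_{e_\tau}+\sum_{\sigma}\iota_{e_\sigma}\iota_{e_{\tau\setminus\sigma}}\Bigr)\omega_\vv=0,
\end{equation}
where $\sigma$ runs over the branches of $\tau$.

First, $\iota_{e_\tau}\Gamma=\Omega_\tau\Gamma$, since $\Omega_\tau^2=0$. Next, $\alpha_{ab}(v_i)=0$ when $i\notin\{a,b\}$. So $\iota_{v_i}\Gamma$ is divisible by $\theta_i$, and $\Omega_\tau\,\iota_{v_i}\Gamma=0$. On an edge $a\to b$ of $\tau$ we have $b\neq i$, so $\alpha_{ab}(v_i)$ is $1$ if $a=i$ and $0$ otherwise. Therefore
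$$\iota_{v_i}\iota_{e_\tau}\Gamma=(\iota_{v_i}\Omega_\tau)\Gamma=\sum_\sigma\Omega_{\tau\setminus\sigma}\Omega_\sigma\Gamma.$$
On the other hand,
$$\iota_{e_\sigma}\iota_{e_{\tau\setminus\sigma}}\Gamma=\iota_{e_\sigma}(\Omega_{\tau\setminus\sigma}\Gamma)=-\Omega_{\tau\setminus\sigma}\Omega_\sigma\Gamma.$$
Adding up and taking the top degree in the $\theta_i$ proves (\ref{relation}).

\medskip

{\sc Step 2. Letting the points vary.}
For $0\leq i\leq p$ set
$$P_i=u^{(i+1)(p+1)}\,k[\A]_{\leq p}\subset k[\A].$$
The sum of the $P_i$ is direct, since nonzero elements of distinct $P_i$ have distinct degrees. Let $H_i=P_i^*$, and let $h_i(v)\in H_i$ be evaluation at $v\in\A$. These evaluations span $H_i$. Define
$$E_\tau=\bigotimes_{a\in\tau}H_a,\qquad E=E_0\oplus\bigoplus_\tau E_\tau.$$
Let $g_\vv:\widetilde E\to E$ be the identity on $E_0$ and send $e_\tau$ to $\bigotimes_{a\in\tau}h_a(v_a)$. Finally, put $\Delta(\vv)=\prod_bc_b\,u(v_b)^{(b+1)(p+1)}$.

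By Cramer's rule, $c_b$ and $c_b\alpha_{ab}$ are polynomials of degree at most $1$ in each $v_l$, and do not involve $v_b$. In a forest each vertex is a child at most once. So, as a function of $\vv$, the product $\Delta(\vv)\prod\alpha_{ab}$ coming from (\ref{forest}) belongs to
$$P_0\otimes\cdots\otimes P_p\otimes{\textstyle\bigwedge^{p+1-r}}E_0^*=E_{\tau_1}^*\otimes\cdots\otimes E_{\tau_r}^*\otimes{\textstyle\bigwedge^{p+1-r}}E_0^*\subset{\textstyle\bigwedge^{p+1}}E^*.$$
Add these elements with the signs of (\ref{forest}). The result is a nonzero $(p+1)$-form $\omega$ on $E$, independent of $\vv$, such that $g_\vv^*\omega=\Delta(\vv)\omega_\vv$.

Write a point of the affine hyperplane $\{x_0=1\}\subset E$ as $x=v+\sum_\tau z_\tau$, with $v\in\A$ and $z_\tau\in E_\tau$. Define $\eta(x)=\sum_\tau\eta_\tau$, where, for $\tau$ with root $i$,
$$\eta_\tau=h_i(v)\otimes\bigotimes_{\sigma\text{ a branch of }\tau}z_\sigma\ \in E_\tau.$$
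We claim that
\begin{equation}\label{singular}
\iota_x\iota_{\eta(x)}\omega=0.
\end{equation}
A term $\iota_{z_\sigma}\iota_{\eta_{\tau'}}\omega$ vanishes if $\sigma$ and $\tau'$ share a vertex. If they do not, there is a unique tree $\tau$ having $\sigma$ as a branch with $\tau\setminus\sigma=\tau'$. So the left side of (\ref{singular}) is the sum over $\tau$ of the forms
$$\kappa_\tau=\Bigl(\iota_v\iota_{\eta_\tau}+\sum_\sigma\iota_{z_\sigma}\iota_{\eta_{\tau\setminus\sigma}}\Bigr)\omega.$$
Evaluate $\kappa_\tau$ on $p-1$ vectors, each lying in $E_0$ or in some $E_{\tau'}$. The value is zero unless these $\tau'$, together with $\tau$, have vertex sets partitioning $\{0,\ldots,p\}$. In that case the value is multilinear in the $p-1$ vectors and in the $z_\sigma$, for $\sigma$ a branch of $\tau$. We may therefore take all the tensors involved to be of the form $\bigotimes h_a(v_a)$. Each vertex $a$ other than the root $i$ of $\tau$ occurs exactly once. Setting $v_i=v$, we obtain a point $\vv\in\A^{p+1}$ with
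$$z_\sigma=g_\vv(e_\sigma),\qquad\eta_\tau=g_\vv(e_\tau),\qquad\eta_{\tau\setminus\sigma}=g_\vv(e_{\tau\setminus\sigma}),$$
and with the $p-1$ vectors in the image of $g_\vv$. By (\ref{relation}) the value is zero when all $c_b\neq 0$, and so by density it is always zero. This proves (\ref{singular}).

\medskip

{\sc Step 3. The Cremona map.}
Each $\eta_\tau$ depends only on $v$ and on the $z_\sigma$ for smaller trees $\sigma$. Hence $x\mapsto x+\eta(x)$ is an automorphism of the affine space $\{x_0=1\}$. Put $n=\dim E-1$ and $d=\deg\eta\geq 2$. The automorphism extends to a Cremona map $\F$ of $\pp^n$ of degree $d$, given by
$$F(x)=x_0^{d-1}x+x_0^d\,\eta(x/x_0).$$
Let $T(a_1,\ldots,a_p)\in W$ be the polynomial $x\mapsto\omega(a_1,\ldots,a_p,F(x))$. By (\ref{singular}), $T$ satisfies (\ref{cycle}). It is nonzero since $\omega\neq 0$ and $F$ is dominant. Thus $b_p\neq 0$.

The only hypersurface that $\F$ can contract is $\{x_0=0\}$. By the proof of Lemma~\ref{finite}, a block must have $q=x_0^{d-1}$. Now $l\in U_q$ if and only if $l=\lambda+\lambda\circ\eta$ on $\{x_0=1\}$ for some $\lambda\in E^*$. In that case $\lambda\circ\eta$ has degree at most $1$ and is divisible by $u^2$. So it is zero, and $l=\lambda$.

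In $\lambda\circ\eta=\sum_\tau\lambda(\eta_\tau)$, trees with different sets of branches contribute in different multidegrees in the $z_\sigma$. Distinct trees with the same branches have distinct roots $i$, and their contributions have coefficients in the independent spaces $P_i$. Hence $\lambda\circ\eta=0$ if and only if $\lambda$ vanishes on every $E_\tau$. This shows that $U_q=E_0^*$, so $m=p$.

Lastly, $\dim H_i=\binom{2p-1}{p}\leq 4^{p-1}$, and there are $s^{s-1}\leq(p+1)^s$ rooted trees on $s$ given vertices. Therefore $n+1\leq p+\bigl(1+(p+1)4^{p-1}\bigr)^{p+1}\leq 2^{3p(p+1)}$. \qed

\section{Sharp bounds for the linear Betti numbers}

Choose general vectors $\xi_1,\ldots,\xi_{n+1}\in E$, one after another, and set
$$\Lambda_j=\{A\in K_1:A(\xi_1)=\cdots=A(\xi_j)=0\},\qquad \Lambda_j(x)=\{A(x):A\in\Lambda_j\}\subset W,$$
$$R_j=\Lambda_{j-1}(\xi_j),\qquad r_j=\dim R_j.$$
Here ``general'' means that the sequence is admissible, that $r_j=\max_x\dim\Lambda_{j-1}(x)$, and that the line through $\xi_1$ and $\xi_2$ misses the base locus.

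If $A\in\Lambda_{j-1}$ and $x=\sum_{i\leq j}t_i\xi_i$, then $A(x)=t_jA(\xi_j)$ vanishes at $x$ by (\ref{cycle}). Hence the forms in $R_j$ vanish on $\langle\xi_1,\ldots,\xi_j\rangle$. In particular $r_1\leq n$.

\begin{Lemma}\label{ranks}
With this notation:
\begin{enumerate}
\item[{\rm (i)}] $b_p\leq\sum_j\binom{j-1}{p-1}r_j$ for all $p\geq 1$;
\item[{\rm (ii)}] $r_{j+1}\leq\max\{r_j-2,\ m-j-1,\ 0\}$;
\item[{\rm (iii)}] if $r_1=n$, then $r_2\leq n-d$.
\end{enumerate}
\end{Lemma}
\demo (i) Order the increasing tuples $(i_1,\ldots,i_p)$ lexicographically. Suppose that $T\in K_p$ vanishes on all tuples of the $\xi_i$ that precede a given one. Then $A=T(\xi_{i_1},\ldots,\xi_{i_{p-1}},\cdot\,)\in K_1$ kills $\xi_i$ for every $i<i_p$. So $T(\xi_{i_1},\ldots,\xi_{i_p})\in R_{i_p}$. This gives a filtration of $K_p$ with one quotient for each tuple, of dimension at most $r_{i_p}$. There are $\binom{j-1}{p-1}$ tuples with $i_p=j$.

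(ii) We may assume $r_{j+1}>0$. Apply Lemma~\ref{flanders} to the maps $\Lambda_{j-1}\to W$, $A\mapsto A(x)$, at the point $\xi_j$. It gives $\Lambda_j(x)\subset R_j$, so $R_j\neq 0$. It also gives maps $\gamma(x):R_j\to W/R_j$, linear in $x$, that kill $\Lambda_j(x)$.

If $\gamma$ were identically zero, we would have $\Lambda_{j-1}(x)=R_j$ for general $x$. The forms in $R_j$ would then vanish at a general point, which is absurd. So some row of $\gamma$ is a nonzero linear map $g:E\to R_j^*$.

For general $x$, the space $\Lambda_j(x)\subset R_j$ has dimension $r_{j+1}$ and is killed by the two nonzero functionals $g(x)$ and $\ev_x|_{R_j}$. If $r_{j+1}>r_j-2$, then $r_j=r_{j+1}+1\geq 2$ and the two functionals are proportional. Thus there is a rational function $\rho$ with $f(x)=\rho(x)\cdot g(x)(f)$ for all $f\in R_j$. In other words, $R_j=\rho U$ for a space $U$ of linear forms. Lemma~\ref{lift} gives $m\geq r_j+j=r_{j+1}+j+1$.

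(iii) Let $\ell$ be the line through $\xi_1$ and $\xi_2$. The kernel of the surjection $W\otimes\mathcal O_\ell\to\mathcal O_\ell(d)$ is $\mathcal Z=\bigoplus_{i=1}^n\mathcal O_\ell(-a_i)$, with $a_i\geq 0$ and $\sum a_i=d$. Elements of $K_1$ give sections of $\mathcal Z(1)$. If $r_1=n$, these generate the fibre at $\xi_1$, so all $a_i\leq 1$ and $h^0(\mathcal Z)=n-d$. Since $R_2\subset H^0(\mathcal Z)$, we are done. \qed

\begin{Theorem}\label{bounds}
Let $\F:\pp^n\dasharrow\pp^n$ be dominant of degree $d\geq 2$, and let $\mu$ be an integer with $m(\F)\leq\mu\leq n$. Put $\nu=n+2-\mu$ if $d=2$, and $\nu=n+1-\mu$ if $d\geq 3$. Then, for every $p\geq 1$,
$$b_p(\F)\leq\binom{\mu}{p+1}+\binom{\nu}{p+1}+\varepsilon,$$
where $\varepsilon=1$ if $p=1$, $d=3$ and $\mu<n$, and $\varepsilon=0$ otherwise. If $\mu\geq\nu$, there is a Cremona map of degree $d$ with $m=\mu$ for which equality holds for all $p\geq 1$.
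\end{Theorem}
\demo Put $s_j=\max\{\mu-j,0\}+\max\{\nu-j,0\}$. Counting $(p+1)$-subsets by their second largest element gives
$$\sum_j\binom{j-1}{p-1}s_j=\binom{\mu}{p+1}+\binom{\nu}{p+1}.$$
By Lemma~\ref{ranks}(ii), $r_j\leq s_j$ implies $r_{j+1}\leq s_{j+1}$. So if $r_1\leq s_1$, the bound follows from Lemma~\ref{ranks}(i).

Now $s_1=n$ if $d=2$, and $s_1=n-1$ if $d\geq 3$. The only remaining case is thus $d\geq 3$ and $r_1=n=s_1+1$. Then
$$r_2\leq n-d\leq n-3\leq s_2,$$
so $r_j\leq s_j$ for $j\geq 2$. This settles $p\geq 2$, where $r_1$ does not enter the sum. For $p=1$ it leaves an excess of at most one. The excess disappears if $d\geq 4$, or if $\mu=n$ (where $s_2=n-2$), because then $r_2<s_2$.

For the last assertion consider
$$\F_1=(x_0^{d-1}x_0:\cdots:x_0^{d-1}x_{\mu-1}:x_1^{d-1}x_\mu:\cdots:x_1^{d-1}x_n),$$
replaced, when $d=3$ and $\mu<n$, by
$$\F_2=(x_n^2x_0:\cdots:x_n^2x_{\mu-1}:x_0^2x_\mu:\cdots:x_0^2x_n).$$
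In both cases the ratios of the coordinates generate the function field, so the map is birational. By Lemma~\ref{finite} each block is stable under the diagonal torus, and so is spanned by monomials.

For $\F_1$ the only candidates are $q=x_0^{d-1}$ and $q=x_1^{d-1}$, with $\dim U_q=\mu$ and $\nu$. For $\F_2$ they are $q=x_n^2$, $x_0^2$ and $x_0x_n$, with $\dim U_q=\mu$, $\nu$ and $2$. Hence $m=\mu$. The elements (\ref{koszul}) formed from sets of variables have pairwise distinct multidegrees, so they are independent. Their number equals the bound. \qed

\section{The de Jonqui\`eres group of type $n-1$}

\subsection{Characterization by one Betti number}

Following \cite{PS}, we call a resolution {\em almost Koszul} if it has the form
\begin{multline}\label{almost}
0\to S(-d-n+1)\to\cdots\to S(-d-2)^{\binom n3}\\
\to S(-d-1)^{\binom n2}\oplus S(-2d+1)\to S(-d)^{n+1}\to J\to 0,
\end{multline}
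with $S(-d-p)^{\binom n{p+1}}$ in position $p\geq 2$. For $p\geq 1$ let $b_p^*$ be its $p$th linear Betti number. Thus $b_p^*=\binom n{p+1}$, except that $b_1^*=\binom n2+1$ when $d=2$.

\begin{Theorem}\label{char}
Let $\F$ be a Cremona map of $\pp^n$, $n\geq 3$, of degree $d\geq 2$. Then $b_p\leq b_p^*$ for all $p\geq 1$, and the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\F$ is linearly equivalent to an element of $\jon_o(n-1;\pp^n)$;
\item[{\rm (b)}] the minimal free resolution of $J$ is almost Koszul;
\item[{\rm (c)}] $b_{n-1}\neq 0$;
\item[{\rm (d)}] $b_p=b_p^*$ for some $p$ with $1\leq p\leq n-1$ and $(n,d,p)\neq(3,3,1)$.
\end{itemize}
\end{Theorem}
\demo The inequality is Theorem~\ref{bounds} with $\mu=n$. Recall that (a) means $m=n$.

(a) $\Rightarrow$ (b) This is known (\cite{PS}, \cite[Proposition 2.1]{RS}); we recall the argument. We may write $J=qP+(f)$, with $P=(x_0,\ldots,x_{n-1})$ and $\gcd(q,f)=1$. Birationality forces $f/q$ to have degree one as a rational function of $x_n$. Since $d\geq 2$, it follows that $f\in P$. Hence $J/qP\simeq(S/(q))(-d)$. Combining the resolution of this module with the Koszul resolution of $qP$ gives (\ref{almost}), which is minimal.

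(b) implies (c) and (d), by taking $p=n-1$.

(c) $\Rightarrow$ (a) This is Theorem~\ref{length}, because $n<2^{n-1}$.

(d) $\Rightarrow$ (a) Suppose that $m\leq n-1$, and apply Theorem~\ref{bounds} with $\mu=n-1$. It gives
$$b_p^*-b_p\geq\begin{cases}
n-3&\text{if }p=1\text{ and }d\leq 3,\\
n-2&\text{if }p=1\text{ and }d\geq 4,\\
\binom{n-1}{2}-1&\text{if }p=2\text{ and }d=2,\\[2pt]
\binom{n-1}{p}&\text{otherwise.}
\end{cases}$$
This contradicts (d) unless $n=3$ and $d=2$. In that case it suffices to derive (c), which is immediate if $p=2$.

If $p=1$, then $b_1=4$, so $\dim(S/J)_3=20-12=8=\binom43+\binom32+\binom11$. Macaulay's bound on the growth of Hilbert functions \cite[Theorem 4.2.10]{BH} gives $\dim(S/J)_4\leq\binom54+\binom43+\binom22=10$. Thus $\dim J_4\geq 25$, and the kernel of $S_2\otimes W\to J_4$ has dimension at most $15$. The $16$-dimensional space $V\otimes K_1$ maps into this kernel. So the linear syzygies satisfy a linear relation, and $b_2\neq 0$. \qed

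\medskip

The structure theorem \cite[Theorem 3.6]{PS} concerns ideals that need not define a dominant map. It too extends to higher dimension, where no condition on associated primes is needed.

\begin{Proposition}
Let $n\geq 4$ and $d\geq 2$. Let $J\subset S$ be any homogeneous ideal of codimension at least $2$ with minimal resolution {\rm (\ref{almost})}. Then, after a linear change of variables, $J=qP+(f)$, where $P=(x_0,\ldots,x_{n-1})$, $f\in P$ and $\gcd(q,f)=1$.
\end{Proposition}
\demo Define $K_p$ from $W=J_d$ as before, and take $0\neq T\in K_{n-1}$. Since $\dim K_{n-2}=n$, the map $a\mapsto\iota_aT$ has a nonzero kernel. So we may assume that $T\in\bigwedge^{n-1}\langle x_0,\ldots,x_{n-1}\rangle\otimes W$. Then $T$ is a cycle in the Koszul complex of the regular sequence $x_0,\ldots,x_{n-1}$. It is therefore the boundary of $x_0\wedge\cdots\wedge x_{n-1}\otimes q$ for some form $q$. Thus $J=qP+(f)$, and $\gcd(q,f)=1$ by the codimension hypothesis.

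If $f\notin P$, then $qP:f=qP$, so every syzygy involving $f$ has degree at least $2d$. Such syzygies exist. But by (\ref{almost}) the syzygy module is generated in degrees at most $2d-1$, a contradiction. \qed

\subsection{Borderline examples}

\begin{Example}\rm
The bound $n<2^p$ is exact for $p=2$. On $\pp^4$ take $f_i=x_ix_{i+1}x_{i+2}$, with indices modulo $5$. As $f_{i+1}/f_i=x_{i+3}/x_i$, these forms define a Cremona map. Its blocks are spanned by monomials, and no quadratic monomial divides three of the $f_i$, so $m=2$. Nevertheless $\sum_ix_{i+3}\wedge x_{i+4}\otimes f_i$ is a nonzero element of $K_2$.
\end{Example}

\begin{Example}\rm
The map $(x_1x_2x_3:x_0x_2x_3:x_0x_1x_3:x_0x_1x_2)$ has $m=2$ and the resolution
$$0\to S(-4)^3\to S(-3)^4\to J\to 0.$$
Hence the exception $(3,3,1)$ in Theorem~\ref{char} does occur.

This map lies in $\jon_o(1;\pp^3)$. The maximal minors of a general $4\times 3$ matrix of linear forms define a Cremona map with the same Betti numbers, whose base scheme is a smooth curve. By \cite[Proposition 1.2(i)]{PS}, all the forms defining a cubic element of $\jon_o(1;\pp^3)$ are singular at $o$. So the second map is not linearly equivalent to such an element. Betti numbers therefore cannot characterize the larger group $\jon_o(1;\pp^3)$.
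\end{Example}

\begin{thebibliography}{99}

\bibitem{At} M. D. Atkinson, Primitive spaces of matrices of bounded rank II, J. Austral. Math. Soc. Ser. A {\bf 34} (1983), 306--315.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EK} D. Eisenbud and J. Koh, Some linear syzygy conjectures, Adv. Math. {\bf 90} (1991), 47--76.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. {\bf 37} (1962), 10--16.

\bibitem{Gr} M. Green, Koszul cohomology and the geometry of projective varieties, J. Differential Geom. {\bf 19} (1984), 125--171.

\bibitem{Ha} D. K. Harrison, A Grothendieck ring of higher degree forms, J. Algebra {\bf 35} (1975), 123--138.

\bibitem{Koh} J. H. Koh, Remarks on high linear syzygy, note available in the Kyoto University Research Information Repository.

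\bibitem{Pan} I. Pan, Les transformations de Cremona stellaires, Proc. Amer. Math. Soc. {\bf 129} (2001), 1257--1262.

\bibitem{PS} I. Pan and A. Simis, Cremona maps of de Jonqui\`eres type, arXiv:1403.1197.

\bibitem{RS1} Z. Ramos and A. Simis, Homaloidal nets and ideals of fat points I, arXiv:1506.05836.

\bibitem{RS} Z. Ramos and A. Simis, De Jonqui\`eres transformations in arbitrary dimension. An ideal theoretic view, arXiv:2109.10479.

\bibitem{dSP} C. de Seguins Pazzis, Local linear dependence seen through duality I, arXiv:1306.1845.

\bibitem{We} M. Weaver, On Rees algebras and de Jonqui\`eres transformations, arXiv:2507.21355.

\end{thebibliography}

\end{document}
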